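# Full replica symmetry breaking induced by free surfaces in the balanced $(M-p)$ spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully connected Ising $p$-spin model freezes at the Kauzmann temperature $T_K$ into a state with one-step replica symmetry breaking (1RSB). Yeo and Moore found a two-step solution degenerate with this state. They conjectured that finite size effects could produce instead a discontinuous transition to full replica symmetry breaking (FRSB). We prove that this happens in their balanced $(M-p)$ lattice model with free boundaries, for all even $p\ge4$ and all dimensions $d\ge2$. We take $M\to\infty$ before the linear size $L$, with $T_K-T$ of order $1/L$. In a cubic sample the nonzero overlaps have total weight of order $1/L$. Their limiting distribution is separated from zero and contains no delta function. It is given exactly by an isoperimetric problem, and is explicit for a square. Every $K$-step approximation misses the free energy by at least a constant times $ML^{d-2}/K^2$.

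## I. INTRODUCTION

The random first order transition theory of structural glasses [1] takes its picture of the ideal glass from the fully connected Ising $p$-spin model [2]. For $p>2$ this model is paramagnetic down to $T_K$. Below $T_K$ the overlap $q$ between two copies has the 1RSB distribution

$$P(|q|)=m\,\delta(|q|)+(1-m)\,\delta(|q|-q_{\rm EA}),\tag{1}$$

where $m\to1$ and $q_{\rm EA}\to q_*>0$ as $T\to T_K$. FRSB, in which $P(q)$ has a continuous part, appears only below the Gardner temperature. Zhou has now established this phase diagram rigorously [3,4].

Yeo and Moore [5] asked whether Eq. (1) survives outside this limit. They found a two-step ("type-I") solution which has the 1RSB free energy, but whose intermediate level $q_1$ carries no weight. They conjectured that finite size effects or fluctuations lift the degeneracy, so that the transition stays discontinuous but leads to FRSB. They introduced the balanced $(M-p)$ model to study this, but did not calculate the weights of the new levels. Later work on that model includes a Landau expansion [6] and simulations of long-range versions [7].

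The purpose of this paper is to derive such a transition. Consider the balanced model in a sample $L\Omega$ with free boundaries, at $\beta^2=\beta_K^2(1+t/L)$. We shall show that away from $q=0$

$$L\,P_L(|q|)\longrightarrow\frac1v\int_h^{bt}df\;\delta\!\left(|q|-q_*\frac{|A_f|}{|\Omega|}\right).\tag{2}$$

Here $b$ and $v$ are bulk constants. The set $A_f\subset\Omega$ minimizes its surface energy minus $f$ times its volume, and $h$ is the least possible ratio of surface energy to volume.

The mechanism is simple. A region can freeze only when its bulk gain pays for its surface. The most favorable region $A_h$, known as the Cheeger set, freezes first and as a whole, which makes the transition discontinuous. The edges and corners then join it gradually, each shell with its own value of $m$.

Several earlier results are close to ours. Bolthausen and Kistler [8] showed that in nonhierarchical random energy models groups of variables freeze in succession, giving finitely many levels. Surface tensions, cavities and free surfaces have been studied in glass models within replica symmetric or 1RSB approximations [9–12]. FRSB has been found in a short-range large-$N$ vector model [13], where it is a uniform bulk phase. In our case the bulk solution is 1RSB and the continuum of levels comes from the shape of the sample. To our knowledge this mechanism and Eq. (2) are new. From spin glass theory we take two theorems: Zhou's description of the bulk transition [3], and the free energy formula of Chen, Issa and Mourrat [14].

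In Sec. II we define the model, state the results and analyze the free energy near $m=1$. In Sec. III we take the limit of large $L$. In Sec. IV we solve the limiting problem, and in Sec. V we discuss what remains open.

## II. THE BALANCED $(M-p)$ MODEL WITH FREE BOUNDARIES

Let $p=2k\ge4$ and $d\ge2$. Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, and put $\Lambda=L\Omega\cap\mathbb Z^d$. Each site carries $M$ Ising spins, and

$$H=-\sum_{\langle xy\rangle\subset\Lambda}\ \sum_{i_1<\dots<i_k}\ \sum_{j_1<\dots<j_k}J^{(\mathbf i,\mathbf j)}_{xy}\,S_{i_1}(x)\cdots S_{i_k}(x)\,S_{j_1}(y)\cdots S_{j_k}(y).\tag{3}$$

The couplings are independent Gaussians with zero mean and variance $(k!)^2/(2dM^{p-1})$. For two copies let $q_x=M^{-1}\sum_iS^A_i(x)S^B_i(x)$ and $q=|\Lambda|^{-1}\sum_xq_x$. The covariance of $\beta H$ is $M\xi+O(1)$, where

$$\xi=\frac{\beta^2}{2d}\sum_{\langle xy\rangle\subset\Lambda}(q_xq_y)^k.\tag{4}$$

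With this normalization the bulk has the same $T_K$ as the fully connected model of Ref. [5]. The excess of $\beta F/M$ over its paramagnetic value is
$$\Delta=\lim_{M\to\infty}M^{-1}\big(\ln\overline Z-\overline{\ln Z}\big).$$

As usual, we define $P(q)$ in the presence of an infinitesimal random perturbation. We add independent Gaussian $2j$-spin interactions which change $\xi$ to

$$\xi+\eta_L|\Lambda|\sum_{j=1}^L2^{-j}q^{2j}.\tag{5}$$

Here $\eta_L>0$ is any sequence with $L\eta_L\to0$. Then $P_L$ denotes any limit point, as $M\to\infty$, of the disorder-averaged distribution of $q$. Only the statements about $P_L$ need the perturbation.

### A. The bulk transition and the results

Write $\int Dz$ for the standard Gaussian average, and define

$$\Gamma(\lambda)=\int Dz\,\tanh^2(\lambda+\sqrt\lambda z),\qquad I(u)=\frac12\int_0^u\Gamma^{-1}(u')\,du',\qquad U(u)=I(u)-\frac{\beta_K^2}{4}u^p.\tag{6}$$

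The function $\Gamma$ increases strictly from 0 to 1, and $\Gamma(\lambda)=\lambda+O(\lambda^2)$. The condition $U'(u)=0$ reads $u=\Gamma(p\beta_K^2u^{p-1}/2)$, which is the 1RSB saddle point equation at $m=1$.

Zhou [3] proved that this equation has exactly two positive roots $q_1<q_*<1$. In our notation they are a maximum and a minimum of $U$, and $\beta_K$ is fixed by $U(q_*)=0$. Thus $U$ vanishes at $0$ and $q_*$ and is positive elsewhere on $[0,1]$, with $U\simeq u^2/4$ near zero. The top of the barrier, $q_1$, is the type-I level of Ref. [5] at $T_K$.

Let $\lambda_*=\Gamma^{-1}(q_*)$ and $Y_\lambda=\ln\cosh(\lambda+\sqrt\lambda z)-\lambda/2$, with $z$ Gaussian. We need the constants

$$b=\frac{\beta_K^2q_*^p}{4},\qquad\kappa=\frac{\beta_K^2}{8d},\qquad v=v(\lambda_*),\quad\text{where }v(\lambda)={\rm Var}\,Y_\lambda-2\,\mathbb EY_\lambda,\tag{7}$$

and the surface tension

$$\tau(n)=\inf_\phi\int_{-\infty}^\infty d\theta\,\Big\{U(\phi(\theta))+\kappa\sum_{i=1}^d\big[\phi(\theta+n_i)^k-\phi(\theta)^k\big]^2\Big\}.\tag{8}$$

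The infimum is over profiles that fall monotonically from $q_*$ to 0 within a finite interval. We shall see that $v>0$ and that $\tau$ is a norm on $\mathbb R^d$.

For $A\subset\Omega$ let ${\rm Per}(A)$ be the integral of $\tau(n)$ over the whole boundary of $A$, including any part lying on $\partial\Omega$. Let $A_f$ be the largest minimizer of $F_f$, where

$$F_f(A)={\rm Per}(A)-f|A|,\qquad h=\min_{A\subset\Omega}\frac{{\rm Per}(A)}{|A|},\qquad Q(f)=q_*\frac{|A_f|}{|\Omega|}.\tag{9}$$

Fix $t>0$, set $\beta^2=\beta_K^2(1+t/L)$, and define

$$w(y)=\frac1v\int_0^{bt}\mathbf 1_{A_f}(y)\,df.\tag{10}$$

We regard functions of the lattice site as step functions of $y=x/L$. Our results, for $L\to\infty$, are as follows.

**(a)** If $bt<h$, then $\Delta=0$ for all large $L$. For every $t$, $L^{2-d}\Delta\to\frac v2\int w^2$, which is positive when $bt>h$. The sample therefore freezes at $T_K[1-h/(2bL)+o(1/L)]$.

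**(b)** For each lattice direction $\hat e_i$, the function $L\lim_{M\to\infty}\overline{\langle(q_xq_{x+\hat e_i})^k\rangle}$ converges to $q_*^p\,w(y)$ in $L^1$.

**(c)** If $bt>h$, then for every continuous $g$ that vanishes near zero,

$$L\int g(|q|)\,P_L(dq)\longrightarrow\frac1v\int_h^{bt}g(Q(f))\,df.\tag{11}$$

The limiting measure is supported in $[Q(h),q_*]$, and $Q(h)>0$.

**(d)** Suppose that $bt>h$ and $A_h\ne\Omega$. Then the limiting measure has a nonzero absolutely continuous part, and its only other possible component is a delta function at $q_*$. The $K$-step approximation $\Delta_K$, defined below, satisfies $\liminf L^{2-d}(\Delta-\Delta_K)\ge c/K^2$, with $c>0$ independent of $K$.

**(e)** If $\Omega$ is a cube, then $A_f\ne\Omega$ for every $f$. Hence (d) applies, and there is no delta function at $q_*$.

### B. The free energy functional

By a path we mean a bounded, nonnegative, nonincreasing function of $\theta\in(0,1)$. The usual Parisi parameter is $1-\theta$. For a path $\lambda$, let $\nu(s)=|\{\theta:\lambda(\theta)>s\}|$ and choose any $s_0\ge\sup\lambda$. Define $\psi(\lambda)=s_0/2-\Phi(0,0)$, where

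$$\partial_s\Phi+\tfrac12\big[\Phi''+(1-\nu(s))\Phi'^2\big]=0,\qquad\Phi(s_0,z)=\ln\cosh z.\tag{12}$$

Chen, Issa and Mourrat [14] found the free energy of every model with finitely many species of unbiased Ising spins, with no convexity assumption on $\xi$. We treat each site as a species. In our normalization their Hopf formula is $\Delta=-\inf_u\mathcal E(u)$, where $u=(u_x)$ is a family of paths and

$$\mathcal E(u)=\sum_x\psi^*(u_x)-\frac12\int_0^1\xi(u(\theta))\,d\theta,\qquad\psi^*(u_x)=\sup_\lambda\Big[\frac12\int_0^1\lambda u_x\,d\theta-\psi(\lambda)\Big].\tag{13}$$

The $O(1)$ term in the covariance does not affect the limit. Since $\psi\le\frac12\int\lambda$, only paths with $u_x\le1$ contribute. A minimizer exists, by Helly's selection theorem and the lower semicontinuity of $\psi^*$. We define $\Delta_K$ by restricting the infimum to families that are constant between $K$ common breakpoints.

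Any minimizer gives the overlaps. Let $\xi_1$ be one bond term of Eq. (4), or one term of the perturbation in Eq. (5). Then

$$\lim_{M\to\infty}\overline{\langle\xi_1\rangle}=\int_0^1\xi_1(u(\theta))\,d\theta.\tag{14}$$

The argument is that of Ref. [15]. Multiply the couplings of this term by $1+\gamma$, and let $\Delta^{(M)}(\gamma)$ be the value of $\Delta$ before the limit $M\to\infty$. Gaussian integration by parts and the convexity of $\ln Z$ in $\gamma$ give
$$\Delta^{(M)}(\gamma)-\Delta^{(M)}(0)\le\gamma\,\overline{\langle\xi_1\rangle}+C\gamma^2+O(1/M).$$
Using $u$ as a trial path gives $\Delta(\gamma)-\Delta(0)\ge(\gamma+\gamma^2/2)\int\xi_1(u)\,d\theta$. Letting $M\to\infty$ and then $\gamma\to0^\pm$ yields Eq. (14).

Now put $r_x=u_x^k$, set $u_x=0$ outside $\Lambda$, and use $2r_xr_y=r_x^2+r_y^2-(r_x-r_y)^2$. Without the perturbation this gives exactly

$$\mathcal E=\sum_x\mathcal R(u_x)+\int G(u(\theta))\,d\theta-\frac{\beta_K^2t}{4dL}\sum_{\langle xy\rangle}\int r_xr_y\,d\theta,\tag{15}$$

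$$\mathcal R(u_x)=\psi^*(u_x)-\int I(u_x)\,d\theta,\qquad G(u)=\sum_xU(u_x)+\kappa\sum_{\langle xy\rangle}(r_x-r_y)^2.\tag{16}$$

The sums now run over all bonds of $\mathbb Z^d$. A free surface therefore acts as a boundary held at zero overlap.

### C. A single site near $m=1$

We next bound $\mathcal R$ from both sides. Linearizing Eq. (12) gives the standard formula [16]

$$\delta\psi=\frac12\int\delta\nu(s)\,\Gamma_\nu(s)\,ds,\qquad\Gamma_\nu(s)=\mathbb E\,\Phi'(s,X_s)^2,\tag{17}$$

where $dX=(1-\nu)\Phi'(s,X)\,ds+dB$, $X_0=0$, and $B$ is a Brownian motion.

Suppose that $\nu\le1-m$. On $z\ge0$, the function $\Phi'$ vanishes at the origin and obeys $\partial_s\Phi'+\frac12\Phi'''+(1-\nu)\Phi'\Phi''=0$. The functions $\tanh mz$ and $\tanh z$ are a subsolution and a supersolution, so $\tanh mz\le\Phi'\le\tanh z$.

The drift of $X$ is odd, and on $z\ge0$ it lies between $m\tanh mz$ and $\tanh z$. For the drift $m\tanh mz$, the variable $|X_s|$ has the law of $|ms+B_s|$. Comparison of the reflected diffusions $|X|$ therefore gives

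$$\Gamma(m^2s)\le\Gamma_\nu(s)\le\Gamma(s).\tag{18}$$

Put $D(\lambda)=\frac12\int_0^\lambda\Gamma$, so that $I(u)=\sup_\lambda[\lambda u/2-D(\lambda)]$. Define
$$R(\nu)=\int D(\lambda(\theta))\,d\theta-\psi(\lambda)=\frac12\int\nu\,\Gamma\,ds-\psi(\lambda).$$
By Eqs. (17) and (18), $R$ is nondecreasing in $\nu$, and $R(0)=0$.

When $\nu=0$, $Y_s$ has the law of $\ln\cosh X_s-s/2$, whose Itô differential is $\frac12\tanh^2X\,ds+\tanh X\,dB$. Hence $\mathbb EY_s=D(s)$ and
$$v'(s)={\rm Cov}(\ln\cosh X_s,\tanh^2X_s)>0,$$
because both functions increase with $|X_s|$. This proves $v>0$.

For the one-step choice $\nu=\theta\,\mathbf 1_{[0,\lambda)}$, Eq. (12) can be solved, and $R$ equals

$$\rho(\theta,\lambda)=\theta D(\lambda)+\frac{\ln\mathbb E\,e^{-\theta Y_\lambda}}{1-\theta}=\frac{v(\lambda)}2\theta^2+O(\theta^3).\tag{19}$$

The error is locally uniform in $\lambda$. Since $\rho$ is nondecreasing in $\theta$, we also have $\rho\ge c(\lambda)\theta^2$ on $[0,1]$ for each $\lambda>0$.

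For a lower bound, insert $\lambda=\min\{\Gamma^{-1}(u_x),s_0\}$ in Eq. (13) and let $s_0\to\infty$. The monotonicity of $R$ gives, for every $u'\in(0,1)$,

$$\mathcal R(u_x)\ge\rho\big(|\{\theta:u_x(\theta)>u'\}|,\ \Gamma^{-1}(u')\big).\tag{20}$$

For an upper bound, suppose that $u_x\le q_*$ and that $u_x(\theta)=0$ for $\theta>\theta'$, where $\theta'<1$. Put $\lambda'=\lambda_*/(1-\theta')^2$. Then

$$\mathcal R(u_x)\le\rho(\theta',\lambda').\tag{21}$$

To see this, take any trial path $\lambda$. Setting it to zero for $\theta>\theta'$ leaves $\int\lambda u_x$ unchanged and does not raise $\psi$. Next replace $\lambda$ by $\min(\lambda,\lambda')$. This lowers $\frac12\int\lambda u_x$ by at most $\frac12q_*\int_{\lambda'}^\infty\nu$. By Eqs. (17) and (18) it lowers $\psi$ by at least that amount. We may therefore assume $\nu\le\theta'\mathbf 1_{[0,\lambda')}$. Then $\frac12\int\lambda u_x-\psi\le\int I(u_x)+R(\nu)$ and $R(\nu)\le\rho(\theta',\lambda')$, which proves Eq. (21).

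## III. THE LIMIT OF LARGE $L$

### A. The surface tension

Let $r_*=q_*^k$, $\tilde U(r)=U(r^{1/k})$ and $\pi_x(r)=|\{\theta:r_x(\theta)>r\}|$. Since the paths are monotone, the set on which $r_x>r$ and $r_y\le r'$ has length $[\pi_x(r)-\pi_y(r')]_+$. For paths with values in $[0,q_*]$ it follows that
$$\int G\,d\theta=\sum_x\mathcal H(\pi_x;\pi_{x+\hat e_1},\dots,\pi_{x+\hat e_d}),$$
where

$$\mathcal H(\chi;\chi_1,\dots,\chi_d)=\int_0^{r_*}\tilde U'\chi\,dr+2\kappa\sum_i\iint_{0<r'<r<r_*}\Big\{[\chi(r)-\chi_i(r')]_++[\chi_i(r)-\chi(r')]_+\Big\}\,dr\,dr'.\tag{22}$$

For arbitrary bounded nonincreasing arguments, $\mathcal H$ is the energy of one site and $d$ bonds, integrated over all real $\theta$. It is therefore nonnegative. Replacing all its arguments by their positive parts discards the range $\theta<0$, and so cannot increase it.

Equation (22) shows that $\mathcal H$ is convex, positively homogeneous of degree one, and Lipschitz in each $\chi_i$ in the $L^1(dr)$ norm. It is unchanged when a common constant is added to its arguments. Taking $\chi$ to be the inverse of $\phi^k$ turns Eq. (8) into

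$$\tau(n)=\inf_\chi\mathcal H(\chi;\chi+n_1,\dots,\chi+n_d).\tag{23}$$

Hence $\tau$ is convex and homogeneous, and it has the symmetry of the lattice. Alberti and Bellettini [17] obtained an analogous one-dimensional formula for continuum models.

Suppose that $\phi^k$ lies in $[\delta,r_*-\delta]$ on an interval of length $\ell$. The potential term in Eq. (8) is then at least $c_\delta\ell$, and the $i$th bond term is at least $\kappa(r_*-2\delta)^2(|n_i|-\ell)_+$. Thus $\tau(n)>0$ for $n\ne0$, and $\tau$ is a norm.

For the cube we shall need the strict inequality

$$\tau(\hat e_1+\hat e_2)<2\tau(\hat e_1).\tag{24}$$

For any profile, the integral in Eq. (8) for $\hat e_1+\hat e_2$ is twice that for $\hat e_1$, minus $\int U(\phi)$. If Eq. (24) failed, $\int U(\phi)$ would tend to zero along a minimizing sequence for $\tau(\hat e_1)$. The bounds just given would then imply $\tau(\hat e_1)\ge\kappa r_*^2$.

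Now let $\phi^k$ take the value $r_*-\delta$ on one unit interval between its two plateaus. The energy is
$$\tilde U(r_*-\delta)+\kappa[(r_*-\delta)^2+\delta^2]=\kappa r_*^2-2\kappa r_*\delta+O(\delta^2).$$
This is below $\kappa r_*^2$ for small $\delta$, which proves Eq. (24).

### B. Paths of low energy

Let $\mathbf 1_x(\theta)$ be the indicator of $u_x(\theta)>q_1$. Put $\theta_x=\int\mathbf 1_x\,d\theta$ and $w_L(x/L)=L\theta_x$. Consider any sequence of path families, one for each $L$, such that

$$\int w_L\,dy\le C,\qquad\int G\,d\theta\le CL^{d-2}.\tag{25}$$

In this subsection $\theta$ may range over any finite interval starting at zero.

The properties of $U$, together with $k\ge2$, imply that for every $\epsilon>0$

$$|r_x-r_*\mathbf 1_x|+(u_x-q_*\mathbf 1_x)^2\le\epsilon\,\mathbf 1_x+C_\epsilon U(u_x),\tag{26}$$

$$|\mathbf 1_x-\mathbf 1_y|\le C\big[U(u_x)+U(u_y)+(r_x-r_y)^2\big].\tag{27}$$

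For $u_x\le q_1$ the first inequality follows from $U\ge cu_x^2$, and for $u_x>q_1$ it follows by continuity. The second holds because its right side has a positive minimum on $u_x\ge q_1\ge u_y$.

By Eqs. (25) and (27), $w_L$ has bounded total variation, uniformly in $L$. Along a subsequence it therefore converges in $L^1$ to a function $\tilde w\ge0$ that vanishes outside $\Omega$. We draw four conclusions.

First, $U$ is bounded below on compact subsets of $(0,q_*)$. Hence $L\pi_x(r)\to\tilde w$ in $L^1(dy)$ for each $r\in(0,r_*)$. The convergence also holds in $L^1(dy\,dr)$, since Eq. (26) gives

$$L^{-d}\sum_x\int_0^{r_*}|L\pi_x(r)-L\theta_x|\,dr\le C\epsilon+C_\epsilon/L.\tag{28}$$

Second, we have
$$|r_xr_y-r_*^2\mathbf 1_x|\le2|r_x-r_*\mathbf 1_x|+\epsilon\mathbf 1_x+(r_x-r_y)^2/4\epsilon.$$
Equations (25) and (26) then give

$$L\int r_xr_{x+\hat e_i}\,d\theta\longrightarrow q_*^p\,\tilde w\quad\text{in }L^1(dy).\tag{29}$$

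Third, let $\bar u(\theta)$ and $V(\theta)$ be the averages of $u_x$ and $\mathbf 1_x$ over $\Lambda$. Thus $V(\theta)$ is the fraction of sites with $w_L>L\theta$. Equation (26) gives $L\int(\bar u-q_*V)^2d\theta\to0$, while $L\int V^2d\theta\le C$. By the Cauchy–Schwarz inequality we may replace $\bar u^{2j}$ by $(q_*V)^{2j}$ under $L\int d\theta$. Since $w_L\to\tilde w$ in $L^1$, for each $j\ge1$

$$L\int\bar u^{2j}\,d\theta\longrightarrow\int_0^\infty\Big(q_*\frac{|\{\tilde w>\sigma\}|}{|\Omega|}\Big)^{2j}d\sigma.\tag{30}$$

Fourth,

$$\liminf L^{2-d}\int G\,d\theta\ge\int_{\mathbb R^d}\tau(\nabla\tilde w),\tag{31}$$

where the right side includes jumps, in particular those at $\partial\Omega$.

To prove this, cut the paths off at $q_*$, which does not increase $G$. Let $\omega$ be a smooth probability density with compact support. Let $\bar\pi$ be the convolution of $\pi$ with normalized lattice weights proportional to $\omega(x/L)$. By convexity and translation invariance, replacing $\pi$ by $\bar\pi$ does not increase $\sum_x\mathcal H$. By Eq. (28),
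$$L^2(\bar\pi_{x+\hat e_i}-\bar\pi_x)-\partial_i(\omega*\tilde w)(x/L)\to0$$
in $L^1(dr)$, uniformly in $x$. Equation (23) with $\chi=L^2\bar\pi_x$ now shows that $L^2\mathcal H\ge\tau(\nabla(\omega*\tilde w))-o(1)$ at each site. We sum over the $O(L^d)$ relevant sites and then shrink $\omega$ to a point. Lower semicontinuity of the total variation gives Eq. (31).

### C. The limiting functional

We now show that $L^{2-d}\mathcal E$ converges to

$$\mathcal J(\tilde w)=\int_{\mathbb R^d}\tau(\nabla\tilde w)+\int_\Omega\Big(\frac v2\tilde w^2-bt\,\tilde w\Big),\qquad\tilde w\ge0,\quad\tilde w=0\text{ outside }\Omega.\tag{32}$$

This is an anisotropic form of the Rudin–Osher–Fatemi functional [18]. It is strictly convex, so it has at most one minimizer.

Consider any sequence with $\mathcal E\le0$. Minimizers have this property, since $\mathcal E(0)=0$. By Eq. (26), the last term in Eq. (15) is at most $(C/L)(\sum_x\theta_x+\int G)$ in magnitude. The contribution of the perturbation (5) obeys the same bound with $1/L$ replaced by $\eta_L$. Equation (20) with $u'=q_1$ then gives
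$$c\sum_x\theta_x^2+(1-C/L)\int G\,d\theta\le\frac CL\sum_x\theta_x.$$
By the Cauchy–Schwarz inequality, Eq. (25) holds. The perturbation therefore contributes only $o(L^{d-2})$.

Pass to a subsequence with $w_L\to\tilde w$. Equations (19) and (20) and Fatou's lemma give
$$\liminf L^{2-d}\sum_x\mathcal R(u_x)\ge\tfrac12v(\Gamma^{-1}(u'))\int\tilde w^2$$
for each $u'<q_*$. Letting $u'\to q_*$ and using Eqs. (29) and (31), we obtain

$$\liminf L^{2-d}\mathcal E\ge\mathcal J(\tilde w).\tag{33}$$

For the reverse inequality, let $\tilde w\ge0$ be smooth with compact support in $\Omega$. Choose nearly optimal functions $\chi\le0$ in Eq. (23) for a fine finite net of values of $n$. Interpolate between them with a smooth partition of unity, evaluated at $n=\nabla\tilde w(y)$. By the convexity and Lipschitz property of $\mathcal H$, this gives a bounded function $\chi(y,r)\le0$, Lipschitz in $y$, which attains $\tau(\nabla\tilde w(y))$ to within $\epsilon$ for every $y$. Define trial paths by
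$$\pi_x(r)=\Big[\frac{\tilde w(x/L)}L+\frac{\chi(x/L,r)}{L^2}\Big]_+\quad(r<r_*),\qquad\pi_x(r)=0\quad(r\ge r_*).$$
They vanish outside $\Lambda$, and $w_L\to\tilde w$ uniformly.

Before the positive part is taken, $L^2(\pi_{x+\hat e_i}-\pi_x)=\partial_i\tilde w+O(1/L)$. Hence
$$L^{2-d}\int G\,d\theta\le\int\tau(\nabla\tilde w)+C\epsilon+o(1).$$
Equation (21) with $\theta'=\tilde w(x/L)/L$ bounds $L^{2-d}\sum_x\mathcal R$ by $\frac v2\int\tilde w^2+o(1)$. Equation (29) gives the last term of Eq. (15). Thus $\limsup L^{2-d}\inf\mathcal E\le\mathcal J(\tilde w)$.

Since $\Omega$ is convex, any function of finite $\mathcal J$ can be contracted toward an interior point and then smoothed, with an arbitrarily small change in $\mathcal J$. We conclude that $L^{2-d}\Delta\to-\min\mathcal J$. For minimizers of $\mathcal E$, the whole sequence $w_L$ converges to the minimizer of $\mathcal J$.

## IV. FULL REPLICA SYMMETRY BREAKING

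### A. Convex samples

The reduction of Eq. (32) to its level sets is standard [19]. The coarea formula gives

$$\mathcal J(\tilde w)=\int_0^\infty F_{bt-v\sigma}(\{\tilde w>\sigma\})\,d\sigma.\tag{34}$$

Let $A$ minimize $F_f$ in $\Omega$, and let $A'$ minimize $F_{f'}$ in $\Omega'\subset\Omega$, with $f'\le f$. Submodularity of the perimeter gives
$$F_f(A\cup A')+F_{f'}(A\cap A')\le F_f(A)+F_{f'}(A').$$
Hence $A\cup A'$ also minimizes $F_f$ in $\Omega$. It follows that a largest minimizer exists and that, up to null sets,

$$A_{f'}(\Omega')\subset A_f(\Omega).\tag{35}$$

In particular the sets $A_f$ are nested. They are empty for $f<h$, and $|A_h|>0$. The function $w$ in Eq. (10) minimizes the integrand of Eq. (34) for almost every $\sigma$, so it is the minimizer of $\mathcal J$. Stationarity under multiplication of $w$ by a constant gives $\mathcal J(w)=-\frac v2\int w^2$. This proves the limit in (a).

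Result (b) follows from Eqs. (14) and (29). Equations (14) and (30) give
$$L\int q^{2j}P_L(dq)\to\frac1v\int_h^{bt}Q(f)^{2j}df\qquad(j\ge1).$$
Polynomials in $q^2$ are dense among the even continuous functions on $[-1,1]$, so (c) follows.

To complete (a), suppose that $\Delta>0$ for arbitrarily large $L$. Since $\mathcal R\ge0$, Eq. (15) shows that some single configuration $u$ satisfies
$$G(u)<\frac{\beta_K^2t}{4dL}\sum_{\langle xy\rangle}r_xr_y.$$
By Eq. (26), $G(u)<CN_1/L$, where $N_1$ is the number of sites with $u_x>q_1$. In particular $N_1\ge1$. Apply Sec. III B to the path which equals $u$ for $\theta<L^{d-1}/N_1$ and vanishes afterwards. Its limit satisfies $\int\tilde w=1$ and $\int\tau(\nabla\tilde w)\le bt$. The coarea formula gives $\int\tau(\nabla\tilde w)\ge h$, so $bt\ge h$. Finally, $\Delta$ is nondecreasing in $\beta$, so the freezing temperature is well defined and is as stated.

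We turn to (d). Let $h\le f'<f$ and $\alpha=f'/f$. For any $z\in\Omega$ the set $\Omega'=(1-\alpha)z+\alpha\Omega$ lies in $\Omega$. By scaling, $A_f(\Omega')=(1-\alpha)z+\alpha A_{f'}$. Represent each set by its points of density one. Equation (35) then holds pointwise for every $z$, and so
$$(1-\alpha)\Omega+\alpha A_{f'}\subset A_f.$$
Put $\varepsilon(f)=1-(|A_f|/|\Omega|)^{1/d}$. The Brunn–Minkowski inequality gives $\varepsilon(f)\le\alpha\,\varepsilon(f')$, that is,

$$\varepsilon(f')-\varepsilon(f)\ge\frac{f-f'}{f'}\,\varepsilon(f).\tag{36}$$

Let $f_\Omega=\inf\{f:A_f=\Omega\}$, which may be infinite. If $A_h\ne\Omega$, then $f_\Omega>h$, because the values of $f$ for which $\Omega$ minimizes $F_f$ form a closed set. By Eq. (36), on every compact subinterval of $[h,f_\Omega)$ we have $Q(f)-Q(f')\ge c(f-f')$ with $c>0$.

The image of Lebesgue measure on such an interval under $Q$ therefore has a bounded density. The measure in Eq. (11) thus consists of an absolutely continuous part of mass $[\min(bt,f_\Omega)-h]/v$ and a delta function at $q_*$ of mass $(bt-f_\Omega)_+/v$.

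For a $K$-step family, $w_L$ takes at most $K+2$ values, and so does any limit $\tilde w$. We have $\mathcal J(\tilde w)-\mathcal J(w)\ge\frac v2\int(\tilde w-w)^2$. By the growth bound on $Q$, the distribution of the values of $w$ dominates a multiple of Lebesgue measure on some interval. Approximating it by $K+2$ values costs $\int(\tilde w-w)^2\ge c/K^2$. Equation (33) now completes the proof of (d).

### B. The cube and the square

Let $\Omega=(0,1)^d$, and remove the thin prism $y_1+y_2<\delta$ along one edge. The change in $F_f$ is at most
$$-\delta\,[2\tau(\hat e_1)-\tau(\hat e_1+\hat e_2)]+f\delta^2/2.$$
By Eq. (24) this is negative for small $\delta$, whatever the value of $f$. So $A_f\ne\Omega$ for all $f$, which proves (e).

For $d=2$ the distribution can be written down. Let $W=\{\zeta:\zeta\cdot n\le\tau(n)\text{ for all }n\}$ be the Wulff shape. Put $\tau_0=\tau(\hat e_1)$ and $a=4\tau_0^2-|W|$, which is positive by Eq. (24). Let $O_s$ be the union of the translates of $sW$ contained in the square. Then $|O_s|=1-as^2$ and ${\rm Per}(O_s)=4\tau_0-2as$.

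Kawohl and Novaga [20] proved that the Cheeger set of a planar convex domain is unique and is the union of the translates of $W/h$ contained in it. Thus $A_h=O_{1/h}$, and $F_h(A_h)=0$ gives $h=2\tau_0+\sqrt{|W|}$.

Near the corner at the origin, each point outside $A_h$ can be written as $y=s(y)[(\tau_0,\tau_0)+\zeta(y)]$, with $\zeta(y)$ on the lower left arc of $\partial W$. Since $s(y)$ is homogeneous of degree one, $\nabla\cdot\zeta=1/s$. Also $\zeta\cdot n\le\tau(n)$, with equality for the outward normal on the arcs of $\partial O_s$. The other corners are treated in the same way. For $A\supset A_h$ the divergence theorem gives
$$F_f(A)-F_f(A_h)\ge\int_{A\setminus A_h}\Big(\frac1{s(y)}-f\Big)dy,$$
with equality when $A=O_s$. Hence $A_f=O_{1/f}$ for all $f\ge h$, and Eq. (11) becomes

$$L\,P_L(|q|)\longrightarrow\frac{\sqrt a}{2vq_*}\Big(1-\frac{|q|}{q_*}\Big)^{-3/2},\qquad1-\frac a{h^2}\le\frac{|q|}{q_*}\le1-\frac a{(bt)^2}.\tag{37}$$

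The density vanishes for other nonzero $q$. Lowering the temperature extends the range of overlaps and leaves the density within that range unchanged.

## V. DISCUSSION

Reference [5] proposed that finite size effects alone might change the transition at $T_K$ into a discontinuous transition to FRSB. Results (c)–(e) establish this for a cubic sample of the balanced model, in the scaling window of the transition. The smallest nonzero overlap is $Q(h)>0$, and the whole of the nonzero part of the limiting distribution is continuous. No fixed number of steps reproduces the free energy.

The mechanism differs from the one suggested by the type-I solution. The weight does not accumulate at $q_1$, which is visited only inside interfaces. Each new level is a spatial mixture of the two degenerate wells of $U$. The surface is also essential. On a periodic lattice, $\mathcal E$ is a sum of fully connected functionals and a nonnegative gradient term, so a uniform path minimizes it at every temperature. Our results therefore do not show that bulk 1RSB is unstable. They show that a sample whose bulk solution is 1RSB can have FRSB at finite size.

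Four questions remain open.

1. We have not treated a fixed temperature below $T_K$. The surface layer then acquires levels of its own, which may change the energy of contact with the boundary.
2. We have taken $M\to\infty$ first. At finite $M$, random contributions of order $L^{d/2}$ compete with surface energies of order $L^{d-1}$. This suggests that Eq. (2) survives for $d\ge3$ with renormalized constants, but we have no proof.
3. For $d\ge3$ we have proved that the distribution has a density, but not that its support is a single interval.
4. Without the perturbation (5), distant corners need not change state together, and the shape of $P(q)$ may differ. The shift of $T_K$, the profile $w(y)$ and the failure of every $K$-step approximation all hold without it.
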